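\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mthm}{Theorem~A}
\newtheorem*{mcor}{Theorem~B}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Inequivalent Lefschetz pencils after three blow-ups]
{Inequivalent Lefschetz pencils after three blow-ups:\\ a short proof of a theorem of Baykur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem that blow-ups of a symplectic $4$-manifold carry arbitrarily many Lefschetz pencils of the same genus, with nonseparating vanishing cycles, no two of which are related by isomorphisms and fibered Luttinger surgeries. The proof needs no Seiberg--Witten theory, degree doubling or symplectic field theory. It also shows that three blow-ups always suffice, and that rational and ruled surfaces need not be excluded.
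\end{abstract}

\maketitle

\section{Introduction}

A theorem of Donaldson \cite{Donaldson} provides every closed symplectic $4$-manifold with Lefschetz pencils of arbitrarily high genus. Once the genus and the number of base points are fixed, two uniqueness questions arise (see \cite{ParkYun} and \cite{Auroux}):

\smallskip
\textit{Can one $4$-manifold carry many such pencils, no two of them isomorphic?}

\textit{If so, can one always pass between them by fibered Luttinger surgeries?}

\smallskip
\noindent Call two pencils \emph{equivalent} if they are related by a finite sequence of isomorphisms and fibered Luttinger surgeries. Baykur \cite[Theorem~A]{Baykur} proved that if $X$ is not rational or ruled, then for each $N$ some blow-up of $X$ has $N$ inequivalent pencils of the same genus, all of whose vanishing cycles are nonseparating. The purpose of this note is to give a simpler proof, which yields somewhat more.

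\begin{mthm}
Let $X$ be any closed symplectic $4$-manifold and $N$ any positive integer. Then $X \# 3\CPb$ admits $N$ pairwise inequivalent symplectic Lefschetz pencils which have the same genus, the same number of base points, and only nonseparating vanishing cycles. They remain pairwise inequivalent after blowing up some or all of the base points.
\end{mthm}

In particular, the associated Lefschetz fibrations are inequivalent as well. Earlier pairs of nonisomorphic fibrations were found by Smith, using the divisibility of the fiber class (see the account in \cite{Baykur2}), and by Park and Yun \cite{ParkYun}, using monodromy groups. On blow-ups of rational and ruled surfaces, Baykur \cite{Baykur2} obtained inequivalent pencils by counting reducible fibers, and suggested that there should be arbitrarily many. Theorem~A confirms this. Lee and Serv\'an \cite{LS} recently constructed infinitely many nonisomorphic pencils of fixed genus on ruled surfaces of negative Euler characteristic; they leave open whether these are related by fibered Luttinger surgeries.

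As in \cite{Baykur}, the theorem can be translated into a statement about the mapping class group $\Gamma_g^m$ of a genus $g$ surface with $m$ boundary components.

\begin{mcor}
For any $N, m \geq 1$ there are arbitrarily large $g$ for which the boundary multitwist in $\Gamma_g^m$ has $N$ factorizations into positive nonseparating Dehn twists, with diffeomorphic total spaces, no two of which are related by Hurwitz moves, global conjugations and untwisted partial conjugations by Dehn twists.
\end{mcor}

We keep Baykur's idea of distinguishing pencils by the intersection numbers of their fibers with exceptional spheres. In \cite{Baykur}, the pencils are built by iterating blow-ups and the degree doubling of \cite{Smith, AK}. The exceptional spheres are controlled by Seiberg--Witten theory, and they are moved off Lagrangian tori by a theorem of Welschinger \cite{Welschinger}, which rests on compactness in symplectic field theory. Two elementary observations replace all of this.

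The first is a pointwise inequality, which shows that a holomorphic curve for a suitable almost complex structure misses some parallel copy of a given Lagrangian torus. This is weaker than Welschinger's theorem, but it is enough. The inequality is a crude analogue of the Passare--Rullg\aa rd bound on the area of an amoeba \cite{PR}.

The second is that the fiber classes $F$ can be written down directly, so that the classes $K+F$ satisfy different congruences, where $K$ is the canonical class. These congruences separate the pencils without any classification of exceptional spheres, and they also exclude separating vanishing cycles. For algebraic surfaces, choosing the fiber classes directly was proposed by the referee of \cite{Baykur}; see Remark~3.4 there. Excluding reducible fibers by the arithmetic of $F$ goes back at least to \cite[Section~3]{Smith}, and the divisibility of $K+F$ is familiar from the study of monodromy groups \cite{Salter}.

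Beyond standard constructions, the proof of Theorem~A quotes two results, both of which also underlie \cite{Baykur}: Donaldson's existence theorem and McDuff's lemma on the persistence of exceptional spheres. They are stated in Section~\ref{Background}. We prove Theorem~A in Section~\ref{Proof} and Theorem~B in Section~\ref{Partial}.

\section{Background} \label{Background}

All $4$-manifolds are closed, connected and oriented, and symplectic forms induce the given orientation. We identify $H_2$ with $H^2$ by Poincar\'e duality. The canonical class of $(X,\omega)$ is $K=-c_1(X,\omega)$. It is constant along paths of symplectic forms, and $K\cdot A\equiv A^2 \pmod 2$ for every integral class $A$.

\subsection*{Pencils}
A \emph{Lefschetz pencil} on $X$ is a map $f\colon X\setminus B\to \mathbb{CP}^1$, with $B$ finite, which is injective on its finite critical set $C$ and has the local models $[z_1:z_2]$ at points of $B$ and $z_1z_2$ at points of $C$, up to orientation-preserving changes of coordinates in the source and target. We allow $B=\emptyset$, the case of a \emph{Lefschetz fibration}. An \emph{isomorphism} is a pair of orientation-preserving diffeomorphisms of the total spaces and bases intertwining the two maps. The \emph{fibers} are the closures of the level sets, with their natural orientations. A symplectic form is \emph{compatible} with $f$ if it is positive on every fiber away from $C$. In that case the regular fiber $F$ and its genus $g$ satisfy
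\begin{equation}\label{adj}
|B|=F^2, \qquad 2g-2=F^2+K\cdot F .
\end{equation}

\begin{theorem}[Donaldson \cite{Donaldson}]\label{Don}
Suppose that $[\omega]$ is the image of $h\in H^2(X;\Z)$. For every sufficiently large integer $k$, there is a Lefschetz pencil on $X$ which is compatible with $\omega$ and has fiber class $kh$.
\end{theorem}

The next fact is part of the Thurston--Gompf construction \cite{GS}. We recall the argument, since it is often given only for fibrations.

\begin{lemma}\label{Gompf}
Any two forms $\omega_0,\omega_1$ compatible with $f$ are joined by a path of symplectic forms.
\end{lemma}

\begin{proof}
At a base point every complex line is tangent to a fiber, so $\omega_i$ tames the complex structure of the local model. At a critical point every complex line is a limit of tangent planes to fibers, so $\omega_i$ is nonnegative on it. We make $\omega_i$ tame there too, keeping it compatible, by adding a small multiple of an exact form which equals the standard K\"ahler form near the point. The forms $\omega_t=(1-t)\omega_0+t\omega_1$ are now positive on the fibers, and tame on an open neighborhood $V$ of $B\cup C$ contained in the model charts.

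Let $\eta$ be the pullback by $f$ of a positive area form. Near a base point $\eta=i\partial\bar\partial\rho$, where $\rho$ is a positive multiple of $\log|z|^2$ plus a smooth function of $[z_1:z_2]$. Replace $\rho$ by $\chi(\rho)$, where $\chi$ is convex, constant near $-\infty$, and the identity above a very negative value. Then $\eta$ becomes a smooth closed form on $X$, unchanged outside $V$ and nonnegative on complex lines in $V$. For $s\geq 0$ the form $\omega_t+s\eta$ is tame on $V$. On the compact set $X\setminus V$ its square is $\omega_t^2+2s\,\omega_t\wedge\eta$, and $\omega_t\wedge\eta>0$. So it is symplectic for all $s\geq0$ when $t\in\{0,1\}$, and for all $t\in[0,1]$ when $s$ is large.
\end{proof}

\subsection*{Exceptional spheres and blow-ups}
An \emph{exceptional sphere} is an embedded symplectic sphere of square $-1$, oriented by $\omega$. Its class $E$ is an \emph{exceptional class}, and $K\cdot E=-1$ by the adjunction formula.

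\begin{theorem}[McDuff \cite{McDuff}; see also {\cite[Lemma~2.1]{Pinsonnault}}]\label{McD}
Let $E$ be an exceptional class of $(X,\omega)$.
\begin{enumerate}
\item[(a)] $E$ remains exceptional along any path of symplectic forms starting at $\omega$.
\item[(b)] For a dense set of $\omega$-tame almost complex structures $J$, the class $E$ is represented by an embedded $J$-holomorphic sphere.
\end{enumerate}
\end{theorem}

Suppose that $\omega$ tames the complex structures of disjoint charts around finitely many points. Let $\pi\colon\widetilde X\to X$ be the complex blow-up at these points, with exceptional curves $E_i$. The class $-E_i$ is represented by a closed form $\tau_i$ which is positive on $E_i$ and supported as close to $E_i$ as we wish, namely a Chern form of $\mathcal O(-E_i)$. For all sufficiently small $\eps_i>0$, the form
\begin{equation}\label{blowup}
\pi^*\omega+\textstyle\sum\eps_i\tau_i
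\end{equation}
is symplectic and tames the complex structure over the charts. Its canonical class is $\pi^*K+\sum E_i$.

\subsection*{Luttinger surgery}
A Lagrangian torus $L\subset (X,\omega)$ has a Weinstein neighborhood
\begin{equation}\label{nbhd}
U=(\R^2/\Z^2)\times D,\qquad L=\{y=0\},\qquad \omega=dx_1\wedge dy_1+dx_2\wedge dy_2,
\end{equation}
where $D$ is a compact convex neighborhood of $0$ in the $y$-plane. \emph{Luttinger surgery} \cite{Luttinger}, \cite[Section~2.1]{ADK} reglues $U$ by a symplectomorphism of a collar of $\partial U$ of the form $\phi(x,y)=(x+\nabla u(y),y)$. Here $u$ is a multivalued function whose gradient increases by a vector $\ell\in\Z^2$ as $y$ circles the origin. In terms of the polar angle $\theta$, such a function is $(\langle \ell,y\rangle+c)\,\theta/2\pi$, for some constant $c$, plus a single-valued function which we can extend over $D$. So $\phi$ extends to a symplectomorphism of $U\setminus L$, and the surgered manifold is $X'=(X\setminus L)\cup_\phi U$. The core of the reglued copy of $U$ is a Lagrangian torus $L'\subset (X',\omega')$, and
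\begin{equation}\label{complement}
(X\setminus L,\omega)=(X'\setminus L',\omega').
\end{equation}

The surgery is \emph{fibered} if $\omega$ is compatible with a pencil $f$, the torus $L\subset X\setminus(B\cup C)$ is a circle bundle over a loop $\gamma$ in the base, and $\ell$ is a multiple of the class of the circle fiber. It then produces a pencil $f'$ which is compatible with $\omega'$ and agrees with $f$ outside a small neighborhood of $L$ \cite{Auroux}. Thus a regular fiber over a point away from $\gamma$ misses $L$ and is a fiber of both pencils. In a sequence of such surgeries, we allow a new compatible form to be chosen at each step.

\section{Proof of Theorem~A} \label{Proof}

For a closed oriented surface $F$ in $(X,\omega)$, put
\[ \D(X,\omega,F)=\{\,F\cdot E \ :\ E \text{ is an exceptional class of } (X,\omega)\,\}\subset\Z . \]
This is a variant of the exceptional data of \cite{Baykur}. We first show that it is preserved by Luttinger surgery.

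\begin{lemma}\label{miss}
Let $U$ be as in \eqref{nbhd}. Every exceptional class $E$ is represented by an exceptional sphere which misses the torus $\{y=p\}$ for some interior point $p$ of $D$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\eps\,\omega(E)<\area(D)$. Write tangent vectors to $U$ as $v=(\xi,\zeta)\in\R^2\times\R^2$, and set $J_0v=(-\eps^{-1}\zeta,\eps\xi)$. Then $\omega(v,J_0v)=\eps|\xi|^2+\eps^{-1}|\zeta|^2$, so $J_0$ is tame and
\[ |dy_1\wedge dy_2\,(v,J_0v)|\ \leq\ \eps\,|\xi|\,|\zeta|\ \leq\ \tfrac{\eps}{2}\,\omega(v,J_0v). \]
Extend $J_0$ to a tame almost complex structure on $X$. As $U$ is compact, every $J$ sufficiently close to $J_0$ satisfies $|dy_1\wedge dy_2\,(v,Jv)|\leq\eps\,\omega(v,Jv)$ on $U$. By Theorem~\ref{McD}(b), for some such $J$ there is an embedded $J$-holomorphic sphere $S$ in the class $E$. It is symplectic, and its projection to $D$ satisfies
\[ \area\bigl(y(S\cap U)\bigr)\ \leq\ \int_{S\cap U}|dy_1\wedge dy_2|\ \leq\ \eps\int_S\omega\ <\ \area(D). \]
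So the projection omits an interior point of $D$.
\end{proof}

\begin{lemma}\label{invariance}
If $(X',\omega')$ is obtained from $(X,\omega)$ by a Luttinger surgery along a torus $L$ disjoint from $F$, then $\D(X,\omega,F)=\D(X',\omega',F)$.
\end{lemma}

\begin{proof}
Given an exceptional class $E$ of $X$, take a sphere $S$ and a point $p$ as in Lemma~\ref{miss}. Cutting off the constant vector field $(0,p)$ near $\partial U$ gives an isotopy $\psi_t$ of $X$, $0\leq t\leq 1$, which near $L$ is the translation $(x,y)\mapsto(x,y+tp)$. Translations preserve $\omega$, so the symplectic forms $\psi_t^*\omega$ agree with $\omega$ outside a compact subset of $X\setminus L$. By \eqref{complement} they define a path of symplectic forms $\omega'_t$ on $X'$, with $\omega'_0=\omega'$.

The sphere $\psi_1^{-1}(S)$ lies in $X\setminus L=X'\setminus L'$. It is an exceptional sphere for $\omega'_1$, and its intersection number with $F$ is $F\cdot E$. By Theorem~\ref{McD}(a), its class is exceptional for $\omega'$. Hence $\D(X,\omega,F)\subset\D(X',\omega',F)$. We used only \eqref{complement}, which is symmetric in $X$ and $X'$, so the reverse inclusion holds too.
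\end{proof}

For a pencil $f$ with regular fiber $F$ and a compatible form $\omega$, write $\D(f)=\D(X,\omega,F)$. By Lemma~\ref{Gompf} and Theorem~\ref{McD}(a), this set does not depend on $\omega$, so it is preserved by isomorphisms. Together with Lemma~\ref{invariance}, this shows that \emph{equivalent pencils have the same set $\D(f)$}.

\begin{proof}[Proof of Theorem~A]
Perturb the symplectic form on $X$ so that its class is rational, and let $Y=X\#3\CPb$ be the blow-up at the centers of three Darboux charts. Rescaling \eqref{blowup}, we find an integral class $H$, pulled back from $X$, such that $H-\sum a_iE_i$ is represented by a symplectic form whenever $0<a_1,a_2,a_3\leq 2$. These forms all have the same canonical class $K$, and $E_1,E_2,E_3$ are exceptional for each of them.

\smallskip
\noindent\emph{The pencils.} For $n=1,\dots,N$ put
\[ q_n=n^2+n+1,\qquad P_n=q_nH-E_1-n^2E_2-(n+1)^2E_3 . \]
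We have
\[ 1+n^2+(n+1)^2=2q_n,\qquad 1+n^4+(n+1)^4=2q_n^2, \]
the second equation being a case of Candido's identity. So $P_n/q_n$ is the class of one of the above forms, say $\omega_n$, and
\begin{equation}\label{numbers}
[\omega_n]^2=H^2-2,\qquad K\cdot[\omega_n]=K\cdot H+2,\qquad P_n\cdot E_1=1 .
\end{equation}

Let $\kappa$ be a closed $2$-form representing $K$. Choose a multiple $M$ of $2q_1\cdots q_N$ so large that $M\omega_n-t\kappa$ is symplectic for all $n\leq N$ and $t\in[0,1]$. The numbers $d_n=M/q_n$ are distinct even divisors of $M$. The symplectic form $\sigma_n=M\omega_n-\kappa$ represents the integral class $d_nP_n-K$. Its canonical class is $K$, and $E_1$ is exceptional for it. By Theorem~\ref{Don}, for any sufficiently large $k\equiv1 \pmod M$ there are pencils $f_1,\dots,f_N$ on $Y$, compatible with $\sigma_1,\dots,\sigma_N$, whose fiber classes are
\[ F_n=k\,(d_nP_n-K). \]
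Over $\R$ we have $F_n=k(M[\omega_n]-K)$, so $F_n^2$ and $K\cdot F_n$ do not depend on $n$, by \eqref{numbers}. By \eqref{adj}, the pencils have the same genus and the same number of base points. Both numbers tend to infinity with $k$, and hence so does the number $e(Y)+|B|+4g-4$ of critical points. Since $k\equiv 1\pmod M$, we have in $H^2(Y;\Z)$ the congruence
\begin{equation}\label{key}
K+F_n\equiv d_nP_n \pmod M .
\end{equation}
The remaining assertions all follow from it.

\smallskip
\noindent\emph{The vanishing cycles are nonseparating.} Otherwise some fiber of $f_n$ is the union of two closed surfaces $A$ and $A'$ meeting transversally in one point. Then
\[ 1=A'\cdot A=F_n\cdot A-A^2\equiv(K+F_n)\cdot A \pmod 2 . \]
This contradicts \eqref{key}, because $d_n$ and $M$ are even.

\smallskip
\noindent\emph{The pencils are inequivalent.} Every exceptional class $E$ of $(Y,\sigma_n)$ satisfies
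\[ F_n\cdot E-1=(K+F_n)\cdot E\equiv d_n\,(P_n\cdot E) \pmod M . \]
The right side is always a multiple of $d_n$, and it equals $d_n$ for $E=E_1$. Therefore
\begin{equation}\label{gcd}
d_n=\gcd\bigl(\{M\}\cup\{\,s-1 : s\in\D(f_n)\,\}\bigr).
\end{equation}
As the $d_n$ are distinct, so are the sets $\D(f_n)$.

\smallskip
\noindent\emph{Blowing up base points.} Blow up any set of base points of $f_n$ in their model charts, with exceptional curves $Z_j$, and apply \eqref{blowup} to $\sigma_n$. The resulting form is compatible with the new pencil, whose fibers are complex curves over these charts. An exceptional sphere in the class $E_1$ can be perturbed to miss the base points, so this class remains exceptional. The new canonical class is $\pi^*K+\sum Z_j$ and the new fiber class is $\pi^*F_n-\sum Z_j$. Their sum is $\pi^*(K+F_n)$, so \eqref{key} holds with $\pi^*P_n$ in place of $P_n$, and \eqref{gcd} follows as before.
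\end{proof}

\begin{remark}
Lemma~\ref{invariance} does not require the surgery to be fibered. So for $i\neq j$, no sequence of symplectomorphisms, deformations and Luttinger surgeries away from the surface turns $(Y,\sigma_i,F_i)$ into $(Y,\sigma_j,F_j)$. This recovers the strengthening noted after Theorem~A in \cite{Baykur}. Moreover, the integral forms $k\sigma_n$, which are dual to the fibers, have the same characteristic numbers $c_1^2$, $c_2$, $[\omega]^2$ and $c_1\cdot[\omega]$.
\end{remark}

\begin{remark}
The manifold $Y$ does not depend on $N$, but the genus does, through $M$. The argument therefore does not give infinitely many pencils of one genus.
\end{remark}

\section{Partial conjugations} \label{Partial}

Suppose that a subword of a positive factorization in $\Gamma_g^m$ preserves the isotopy class of an oriented simple closed curve $\alpha$. Conjugating each factor of that subword by the Dehn twist along $\alpha$ gives another factorization of the same element. Following \cite{Baykur}, we call this an \emph{untwisted partial conjugation}.

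We use the standard dictionary between pencils and factorizations, for $g\geq2$; see \cite{Auroux, BH}. Positive factorizations of the boundary multitwist in $\Gamma_g^m$, up to Hurwitz moves and global conjugations, correspond to genus $g$ pencils with $m$ labeled base points, up to isomorphism. An untwisted partial conjugation is realized by a fibered Luttinger surgery, along the torus that $\alpha$ sweeps out over a loop enclosing the critical values of the subword \cite{Auroux}.

\begin{proof}[Proof of Theorem~B]
We argue as in \cite[Section~4]{Baykur}. Fix any $X$, and take $k$ in the proof of Theorem~A so large that the pencils have at least $m$ base points and genus as large as desired. Blow up all but $m$ base points of each. This gives $N$ inequivalent pencils on one smooth $4$-manifold, each with $m$ base points and only nonseparating vanishing cycles. By the dictionary, their monodromy factorizations have the required properties.
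\end{proof}

\end{document}
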